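\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Dehn twists and the Weil-Petersson tangent cone\footnote{2020 Mathematics Subject Classification Primary: 32G15; Secondary: 30F60, 53C23.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a noded surface in the Weil-Petersson (WP) completion of Teichm\"uller space. Wolpert proved that initial derivatives of root geodesic-lengths identify the Alexandrov tangent cone at $p$ with a Euclidean orthant times the tangent space of the stratum. He also proved that a geodesic tangent to a stratum stays in it, and that geodesics at zero angle separate at most quadratically. We give a short proof of all three statements. Convexity allows angles at $p$ to be computed modulo Dehn twists, so Fenchel-Nielsen angles never have to be estimated along geodesics. The required expansions for the gradient and Hessian of geodesic-length are proved directly from the Dirichlet principle on an annulus.
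\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The WP metric on Teichm\"uller space $\caT$ is K\"ahler, \cite{Ah}, and geodesic-length functions $\ell_\alpha$ are convex along its geodesics, \cite{W87}. Its completion is the augmented Teichm\"uller space $\Tbar$, \cite{Ms}. This is a $CAT(0)$ space, \cite{DW,W03,Y04}, with a stratum $\caT(\sigma)$ for each system $\sigma$ of disjoint simple closed curves pinched to nodes.

The main result of Wolpert's study of geodesic-length functions \cite[Thrm.\ 4.18]{W08} determines the tangent cone of $\Tbar$ at a point of a stratum. It is surveyed in \cite{Wsur}, and is used by Yamada for the Teichm\"uller-Coxeter complex \cite{Y08} and by Bridgeman and Bromberg for the separation of strata \cite{BB}. To our knowledge later work relies on the original proof. That proof has an analytic part, on derivatives of length, and a geometric part, on geodesics ending at a stratum. We give a shorter argument for each.

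\subsection{Derivatives of root geodesic-length}
Write $r_\alpha=(2\pi\ell_\alpha)^{1/2}$, and $J$ for the complex structure of $\caT$. The following is proved in Section \ref{secvar}.

\begin{theorem*}
For simple closed geodesics $\alpha,\beta$, equal or disjoint, of length at most $c_0$,
\begin{gather*}
\langle\grad r_\alpha,\grad r_\beta\rangle_{Herm}=\delta_{\alpha\beta}+O(r_\alpha r_\beta),\\
\hess r_\alpha=\frac{3}{r_\alpha}(dr_\alpha\circ J)^2+O(r_\alpha^3),
\end{gather*}
with constants depending only on $c_0$.
\end{theorem*}

The first expansion is a weak form of \cite[Lemma 3.12]{W08}, which rests on Riera's formula \cite{Ri}. The second is \cite[Thrms.\ 3.15, 4.7]{W08}, which rests on a term-by-term computation with Eichler integrals. Other second variation formulas are due to Wolf \cite{Wf}, who uses harmonic maps and also obtains estimates near pinching, and to Axelsson and Schumacher \cite{AS}. Wu \cite[Sec.\ 3]{Wu} gives a short bound for the remainder, starting from Wolpert's formula. Much finer expansions of the metric are obtained by heavier analysis in \cite{MS,MZ}.

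We use that $\pi\ell_\alpha$ is the minimum of a Dirichlet integral on the annular cover. The Hessian is then expressed through an orthogonal projection in $L^2$. The projection has to be computed only for the rotation-invariant mode. For the other modes it is enough that a projection has norm at most one. Varying a modulus through its Dirichlet integral is a classical device; compare \cite{LS} for extremal length. The separation of the invariant mode is from \cite{W08}. Our estimate outside the collar is essentially that of \cite[Lemma 3.1, Prop.\ 3.2]{Wu}, a packing form of Wolpert's bounds for exponential-distance sums.

\subsection{The tangent cone at a noded surface}
Fix $p\in\caT(\sigma)$. A {\em relative length basis} is a set $\tau$ of simple closed curves disjoint from $\sigma$ whose length differentials form a basis of $T_p^*\caT(\sigma)$. We identify $T_p\caT(\sigma)$ with $\R^\tau$ by the coordinates $(r_\beta)_{\beta\in\tau}$. For a constant speed geodesic $\gamma$ with $\gamma(0)=p$ put
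\[
\Lambda(\gamma)=\frac{d}{dt}\Big|_{t=0^+}\bigl(r_j(\gamma(t))\bigr)_{j\in\sigma\cup\tau}.
\]
The tangent cone $AC_p$ consists of these geodesics, two being identified when they have equal speed and zero Alexandrov angle. No completion is taken. The inner product of two elements is the product of their speeds and the cosine of their angle.

\begin{theorem*}[Wolpert]
The derivative $\Lambda(\gamma)$ exists, and the following hold.
\begin{enumerate}
\item[(a)] $\Lambda$ induces a bijection of $AC_p$ onto $\R_{\ge0}^{\sigma}\times T_p\caT(\sigma)$ preserving scaling and inner products. The factors carry the Euclidean and WP inner products.
\item[(b)] If $\alpha\in\sigma$ and the $\alpha$-component of $\Lambda(\gamma)$ is zero, then $\gamma\subset\{\ell_\alpha=0\}$.
\item[(c)] If $\gamma_0,\gamma_1$ are at zero angle, the comparison angle at $p$ of the triple $(p,\gamma_0(t),\gamma_1(t))$ is $O(t)$.
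\end{enumerate}
\end{theorem*}

The difficulty is that the twist angles about $\sigma$ are unbounded on every neighborhood of $p$. Two geodesics with the same lengths might therefore be kept apart by spiraling. In \cite{W08} this is excluded by introducing gauge $1$-forms, estimating Lie brackets and exterior derivatives, and applying Stokes' theorem to a family interpolating between the geodesics.

We replace these steps with one observation. A fixed product $T$ of Dehn twists about $\sigma$ moves $\gamma_1(t)$ by $O(t^3)$, so $T\gamma_1$ and $\gamma_1$ define the same point of $AC_p$. By convexity the cone distance between $\gamma_0$ and $\gamma_1$ is then at most $d(\gamma_0(t),T\gamma_1(t))/t$ for {\em all} $T$ and {\em all} $t$. Hence $T$ may be chosen after $t$, and any spiraling is undone. Statement (c) follows from the first variation of distance. The limit of the metric at $p$ is identified in the course of the argument, without appeal to convergence of Fuchsian groups.

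Two geometric ingredients are retained from \cite{W08} and are proved again here. They are the lift of a segment in length coordinates, in Lemma \ref{dist}, and the integration of the Hessian along a single geodesic, in Lemma \ref{geod}. The results that we quote are listed in Section \ref{secprel}. All predate \cite{W08} and are also background for that paper.

\section{Preliminaries}\label{secprel}

\subsection{Teichm\"uller space and its augmentation}
Surfaces $R$ are hyperbolic of finite area. They may be disconnected, in which case $\caT$ is a Riemannian product. Each stratum is thus a Teichm\"uller space in its own right, and statements proved for $\caT$ apply to it.

Tangent vectors at $R$ are the harmonic Beltrami differentials $\mu=\overline\varphi\,(ds^2)^{-1}$, for $\varphi$ an integrable holomorphic quadratic differential. They are bounded, and $J\mu=i\mu$. With $dA$ the hyperbolic area element,
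\[
\langle\mu,\nu\rangle_{Herm}=\int_R\mu\overline\nu\,dA,\qquad\langle\ ,\ \rangle=\Re\langle\ ,\ \rangle_{Herm}.
\]
We write $\|\ \|$ and $d$ for the WP norm and distance. Tensors are estimated in the WP norm. We use the following facts.

\begin{enumerate}
\item[(F1)] The metric is K\"ahler. For harmonic $\mu$ the curve $t\mapsto R^{t\mu}$ has zero acceleration at $t=0$, so second derivatives along it compute Hessians, \cite{Ah}.
\item[(F2)] The Fenchel-Nielsen twist field of $\alpha$ is $\frac12J\grad\ell_\alpha$, \cite{W82}. Its flow for time $\ell_\alpha$ is the Dehn twist.
\item[(F3)] Geodesic-lengths are convex along WP geodesics. The exponential map at each point is a diffeomorphism from its domain onto $\caT$, so $d$ is smooth off the diagonal of $\caT\times\caT$, \cite{W87}.
\item[(F4)] The completion of $\caT$ is $\Tbar$, with the topology of extended Fenchel-Nielsen coordinates: a length may be zero, and its angle is then ignored. The space $\Tbar$ is $CAT(0)$, and each stratum with its WP metric is isometrically embedded. The open geodesic segment between points of $\caT(\sigma_0)$ and $\caT(\sigma_1)$ is a Riemannian geodesic of $\caT(\sigma_0\cap\sigma_1)$. See \cite{Ms,DW,Y04} and \cite[Sec.\ 5]{W03}.
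\end{enumerate}

In a $CAT(0)$ space balls are convex, the distance between two constant speed geodesics is a convex function of time, and comparison angles are nondecreasing along geodesics from a common point, \cite[Chaps.\ II.1--II.3]{BH}. For geodesics from $p$ with speeds $a_0,a_1$ it follows that
\begin{equation}\label{D}
D(\gamma_0,\gamma_1):=\lim_{t\to0}\frac{d(\gamma_0(t),\gamma_1(t))}{t}=\inf_{t>0}\frac{d(\gamma_0(t),\gamma_1(t))}{t}.
\end{equation}
By the Law of Cosines, $D^2=a_0^2+a_1^2-2a_0a_1\cos\angle(\gamma_0,\gamma_1)$. Thus $D$ is a pseudometric whose associated metric space is $AC_p$. The constant geodesic is the vertex.

\subsection{Collars and the annular cover}
Let $\alpha$ be a simple closed geodesic of length $\ell\le c_0$. Its annular cover is
\[
\caA=\{\zeta=x+iy\mid x\in\R/\ell\mathbb Z,\ |y|<\pi/2\},\qquad ds^2=\frac{|d\zeta|^2}{\cos^2y}.
\]
Here $\cos y$ is the hyperbolic secant of the distance to the core, and the Euclidean area element is $dE=\cos^2y\,dA$. Put $\eta=\tanh(\ell/2)$. The collar $\caC=\{\cos y>\eta\}$ has half-width $w$ with $e^{-w}=\tanh(\ell/4)$. By the collar theorem $\caC$ embeds in $R$, and disjoint geodesics have disjoint collars, \cite[Chap.\ 4]{Bu}.

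\begin{lemma}\label{pack}
For each point of $R$, the sum of $\cos^2y$ over its preimages in $\caA-\caC$ is $O(\ell^2)$, with constant depending only on $c_0$.
\end{lemma}
\prf Lift the point to the center of the Poincar\'e disc. The sum is $\sum\sech^2d_m$, taken over the lifts of $\alpha$ whose distance $d_m$ from the center is at least $w$. Let $w_0\le w$ be the half-width for length $c_0$. The collar of the $m^{th}$ lift contains a hyperbolic disc of radius $w_0$ centered at distance $d_m-w+w_0$ from the origin. This disc has Euclidean area at least $c\,e^{-2(d_m-w)}$, where $c>0$ depends only on $w_0$. The discs are disjoint, so their areas sum to at most $\pi$. Hence $\sum\sech^2d_m\le4\sum e^{-2d_m}\le4\pi c^{-1}e^{-2w}=O(\ell^2)$.\eop

\section{Two derivatives of geodesic-length}\label{secvar}

\subsection{The Dirichlet principle on the annulus}
Regard $L^2(\caA,dE;\mathbb C)$ as a real Hilbert space, with product $(\ ,\ )_E$ and norm $\|\ \|_E$. Let $P$ be the orthogonal projection onto the closed subspace of gradients $\nabla h=h_x+ih_y$ of real functions $h\in H^1_0(\caA)$. A Beltrami differential on $R$ is lifted to $\caA$ and identified with its coefficient in the coordinate $\zeta$. The first formula below is Gardiner's, \cite{Ga}.

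\begin{lemma}\label{var}
For a harmonic Beltrami differential $\mu$,
\[
d\ell(\mu)=\frac2\pi\Re\int_\caA\mu\,dE,\qquad
\hess\ell(\mu,\mu)=Q(\mu):=\frac4\pi\bigl(\|\mu\|_E^2-2\|P(i\mu)\|_E^2\bigr).
\]
\end{lemma}
\prf With the conformal structure $t\mu$, the annulus $\caA$ is the annular cover of $R^{t\mu}$. It is therefore conformal to a flat cylinder of height $\pi$ and circumference $\ell(t)=\ell_\alpha(R^{t\mu})$. On that cylinder the least Dirichlet integral with boundary values $\pm\pi/2$ is $\pi\ell(t)$, attained by the height function. In the coordinate $\zeta$ this says
\[
\pi\ell(t)=\min_{h\in H_0^1}\int_\caA\frac{|V-t\mu\overline V|^2}{1-t^2|\mu|^2}\,dE,\qquad V=\nabla(y+h)=i+\nabla h.
\]
For fixed $\mu$ the integrand is $|V|^2-2t\Re(\mu\overline V^2)+2t^2|\mu|^2|V|^2+O(|t|^3|V|^2)$. Since $\int_\caA h_y\,dE=0$, the integral is
\[
\pi\ell+2t\,\Re\!\int_\caA\mu\,dE+2t^2\|\mu\|_E^2+4t(i\mu,\nabla h)_E+(1+O(t))\|\nabla h\|_E^2+O(|t|^3),
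\]
uniformly in $h$. Completing the square, the two terms containing $\nabla h$ have minimum $-4t^2\|P(i\mu)\|_E^2+O(|t|^3)$. Now apply (F1).\eop

\subsection{Expansions for bounded geodesic-length}
\begin{theorem}\label{exp}
For simple closed geodesics $\alpha,\beta$, equal or disjoint, of length at most $c_0$,
\begin{gather}
\langle\grad r_\alpha,\grad r_\beta\rangle_{Herm}=\delta_{\alpha\beta}+O(r_\alpha r_\beta),\label{G}\\
\hess r_\alpha=\frac3{r_\alpha}(dr_\alpha\circ J)^2+O(r_\alpha^3),\label{H}
\end{gather}
with constants depending only on $c_0$.
\end{theorem}
\prf {\em The gradient.} Sum the Beltrami differential $\frac2\pi\cos^2y\,d\overline\zeta/d\zeta$ over the sheets of $\caA\to R$. The sum is harmonic, since it comes from the Poincar\'e series of the integrable differential $d\zeta^2$. By Lemma \ref{var} it is $\grad\ell_\alpha$. Write it as $g_\alpha+e_\alpha$, where $g_\alpha$ is the contribution of $\caC$ and is supported in the embedded collar. Lemma \ref{pack} and direct integration give, for norms on $R$,
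\[
\|e_\alpha\|_{L^\infty}=O(\ell_\alpha^2),\quad
\|g_\alpha\|_{L^1}+\|e_\alpha\|_{L^1}\le2\ell_\alpha,\quad
\|g_\alpha\|^2_{L^2}=\tfrac2\pi\ell_\alpha+O(\ell_\alpha^4).
\]
Distinct collars are disjoint, so
\[
\langle\grad\ell_\alpha,\grad\ell_\beta\rangle_{Herm}=\tfrac2\pi\ell_\alpha\delta_{\alpha\beta}+O(\ell_\alpha\ell_\beta^2+\ell_\alpha^2\ell_\beta).
\]
Since $\grad r=\pi r^{-1}\grad\ell$, this gives (\ref{G}).

{\em The main term of the Hessian.} On $\caA$ write
\[
\mu=\cos^2y\sum_{k\in(2\pi/\ell)\mathbb Z}a_k\overline{e^{ik\zeta}}=\mu_0+\mu_1,\qquad\mu_0=a_0\cos^2y.
\]
Averaging in $x$ is an orthogonal projection that commutes with $P$ and with multiplication by $i$. Hence $Q(\mu)=Q(\mu_0)+Q(\mu_1)$. The gradients independent of $x$ are the functions $ih'(y)$ with $h'$ real of mean zero. Therefore $P(i\mu_0)=i(\Re a_0)(\cos^2y-\frac12)$, and
\[
Q(\mu_0)=\ell\bigl(\tfrac32|a_0|^2-(\Re a_0)^2\bigr)=\frac{d\ell(\mu)^2+3\,d\ell(J\mu)^2}{2\ell},
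\]
because $d\ell(\mu)=\ell\,\Re a_0$ and $d\ell(J\mu)=-\ell\,\Im a_0$.

{\em The remainder.} As $P$ is an orthogonal projection, $|Q(\mu_1)|\le\frac4\pi\|\mu_1\|_E^2$. Outside the collar, orthogonality on each circle $y=const$ and Lemma \ref{pack} give
\[
\int_{\caA-\caC}|\mu_1|^2dE\le\int_{\caA-\caC}|\mu|^2\cos^2y\,dA=O(\ell^2\|\mu\|^2).
\]
On the collar we claim that $\int_\caC|\mu_1|^2dE\le\ell^2\int_\caC|\mu|^2dA$, which is at most $\ell^2\|\mu\|^2$. By Parseval's identity it suffices to show, for $|k|\ge2\pi/\ell$, that
\[
\int_{\cos y>\eta}e^{-2ky}\cos^4y\,dy\le\ell^2\int_{\cos y>\eta}e^{-2ky}\cos^2y\,dy.
\]
This is clear for $\ell\ge1$. For $\ell\le1$ we have $4/\eta\le9/\ell\le3|k|/2$. Parameterize the interval by the distance $s\in[0,s_0]$ from the end where $e^{-2ky}$ is largest. Then $\eta\le\cos y\le\eta+s\le\eta e^{s/\eta}$, and
\begin{align*}
\int_0^{s_0}e^{-2|k|s}\cos^4y\,ds&\le\eta^4\int_0^{s_0}e^{-|k|s/2}ds\le4\eta^4\int_0^{s_0}e^{-2|k|s}ds\\
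&\le4\eta^2\int_0^{s_0}e^{-2|k|s}\cos^2y\,ds.
\end{align*}
The claim follows since $2\eta\le\ell$. After polarization we have
\[
\hess\ell=\frac{d\ell^2+3(d\ell\circ J)^2}{2\ell}+O(\ell^2).
\]
Substituting $\pi\,d\ell=r\,dr$ and $\pi\hess\ell=dr^2+r\hess r$ gives (\ref{H}).\eop

\section{WP geometry at a noded surface}

\subsection{Distance modulo Dehn twists}
Fix $p\in\caT(\sigma)$ and a relative length basis $\tau$. Put
\[
\rho(q)=d(p,q),\qquad\caL(q)=\bigl(r_j(q)-r_j(p)\bigr)_{j\in\sigma\cup\tau}\in\R^\sigma_{\ge0}\times\R^\tau.
\]
Extend $\sigma$ to a pants decomposition. Let $\vartheta=(\vartheta_\alpha)_{\alpha\in\sigma}$ be the Fenchel-Nielsen angles for $\sigma$, and let $z$ denote the lengths and angles of the added curves. For $\beta\in\tau$ the length $\ell_\beta$ is computed on the surface cut along $\sigma$, so it is independent of $\vartheta$. It is real analytic in $((\ell_\alpha)_{\alpha\in\sigma},z)$, up to and including $\ell_\alpha=0$. Indeed, a pants group has generators analytic in the boundary lengths, zero included, and only gluings along curves of positive length occur (see \cite{Mk} for matrices). By the inverse function theorem $(r_\beta)_{\beta\in\tau}$ can replace $z$ near $p$.

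Thus $(\caL,\vartheta)$ are coordinates on a neighborhood $\caN$ of $p$, with $\vartheta_\alpha$ ignored where $r_\alpha=0$. Here $\vartheta$ ranges over $\R^\sigma$, and $\caL$ over a small convex neighborhood $\caV$ of $0$ in $\R_{\ge0}^\sigma\times\R^\tau$. A point of $\caN$ tends to $p$ exactly when $\caL$ tends to $0$. The group $G\cong\mathbb Z^\sigma$ generated by the Dehn twists about $\sigma$ acts by isometries. It fixes $p$, preserves $\caL$, and translates $\vartheta$ by $2\pi\mathbb Z^\sigma$.

Fix a ball $B\subset\caN$ about $p$. By Theorem \ref{exp}, on each stratum in $\caN$ all the $r_j$ have bounded gradient, and the $r_\beta$, $\beta\in\tau$, have bounded Hessian. Since $B\cap\caT$ is convex and dense in $B$, the map $\caL$ is Lipschitz on $B$. In particular $r_\alpha=O(\rho)$ for $\alpha\in\sigma$. By (F2) and (\ref{G}) the field $\partial/\partial\vartheta_\alpha=\frac{\ell_\alpha}{4\pi}J\grad\ell_\alpha$ has norm $O(r_\alpha^3)$. Hence, for $q\in B$ and $q'\in\caN$,
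\begin{equation}\label{twist}
\caL(q)=\caL(q')\quad\Longrightarrow\quad d(q,q')\le C\rho(q)^3\,|\vartheta(q)-\vartheta(q')|.
\end{equation}
This holds first in $\caT$, and then on all strata by continuity.

\begin{lemma}\label{frame}
There are linear coordinates $(u_j)_{j\in\sigma\cup\tau}$ on $\R^\sigma\times\R^\tau$, consisting of the standard coordinates of $\R^\sigma$ and linear coordinates of $\R^\tau$, with the following property. On $\caT$ near $p$ the fields
\[
\grad(u_j\circ\caL),\ j\in\sigma\cup\tau,\qquad J\grad r_\alpha,\ \alpha\in\sigma,
\]
form a frame with Gram matrix $I+O(\rho)$.
\end{lemma}
\prf The number of fields is $\dim_\R\caT$, and (\ref{G}) gives every entry that involves a curve of $\sigma$. It remains to consider $H=(\langle\grad r_\beta,\grad r_{\beta'}\rangle)_{\beta,\beta'\in\tau}$. This matrix has bounded derivative on the convex set $B\cap\caT$. So $H=H_0+O(\rho)$ for a constant semidefinite matrix $H_0$.

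Suppose that $a^tH_0a=0$. The gradient of $h=\sum a_\beta r_\beta$ then tends to zero at $p$. By convexity of balls, $h-h(p)=o(\rho)$ on $B\cap\caT$, and hence on $B$. The restriction of $h$ to $\caT(\sigma)$ thus has zero differential at $p$, and $a=0$ by the choice of $\tau$. So $H_0$ is positive definite, and we take the coordinates on $\R^\tau$ given by $H_0^{-1/2}$.\eop

Give $\R^\sigma\times\R^\tau$ the norm $|\ |=(\sum u_j^2)^{1/2}$, and put
\[
\overline d(q,q')=\inf_{T\in G}d(q,Tq').
\]

\begin{lemma}\label{dist}
As $q,q'\in\Tbar$ tend to $p$,
\[
\overline d(q,q')=|\caL(q)-\caL(q')|+o\bigl(\rho(q)+\rho(q')\bigr).
\]
In particular $|\caL|=(1+o(1))\rho$, and on $\R^\tau=T_p\caT(\sigma)$ the norm $|\ |$ is the WP norm.
\end{lemma}
\prf By continuity it suffices to prove the estimate uniformly for $q,q'\in\caT$. Put $\epsilon=\rho(q)+\rho(q')$. The $\epsilon$-ball about $p$ is convex and $G$-invariant, and $\caL$ is $(1+O(\epsilon))$-Lipschitz on it by Lemma \ref{frame}. As $\caL$ is $G$-invariant and $\overline d(q,q')\le\epsilon$, we obtain $|\caL(q)-\caL(q')|\le\overline d(q,q')+O(\epsilon^2)$.

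Conversely, consider the straight segment from $\caL(q)$ to $\caL(q')$. Its preimage in $\caN$ lies in $\caT$, is compact modulo $G$, and shrinks to $p$ as $\epsilon\to0$. By this compactness the whole segment lifts to a path from $q$ orthogonal to the fibers of $\caL$. By Lemma \ref{frame} the path has length $(1+o(1))|\caL(q)-\caL(q')|$. Its endpoint is in the fiber of $q'$. For a suitable $T\in G$ the angles of this endpoint and of $Tq'$ differ by at most $2\pi$, and by (\ref{twist}) the two points are at distance $O(\epsilon^3)$. This proves the expansion.

Taking $q'=p$ gives $|\caL|=(1+o(1))\rho$. On $\caT(\sigma)$ the function $\rho$ is the Riemannian distance from $p$. So the differential of $\caL|_{\caT(\sigma)}$ at $p$ preserves norms.\eop

\subsection{Geodesics from the augmentation}
The next argument is Wolpert's, from the proof of \cite[Coro.\ 4.10]{W08}.

\begin{lemma}\label{geod}
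For a unit speed geodesic $\gamma$ in $B$ starting at $p$, the derivative $v=\Lambda(\gamma)$ exists, and
\[
\tfrac{d}{dt}\caL(\gamma(t))=v+O(t),\qquad\caL(\gamma(t))=tv+O(t^2),
\]
with constants independent of $\gamma$. For each $\alpha\in\sigma$, either $r_\alpha$ vanishes identically on $\gamma$, or $v_\alpha>0$ and $dr_\alpha(J\dot\gamma)=O(t^4)$.
\end{lemma}
\prf For $t>0$ the curve $\gamma$ is a Riemannian geodesic of one stratum, by (F4). We apply Theorem \ref{exp} in that stratum. For $\beta\in\tau$ the second derivative of $r_\beta$ along $\gamma$ is bounded.

Let $\alpha\in\sigma$ be a curve not pinched in this stratum, and put $r=r_\alpha(\gamma(t))$ and $b=dr_\alpha(J\dot\gamma)$. The function $b$ is bounded. The function $r$ is nondecreasing, since $\ell_\alpha$ is convex, nonnegative and zero at $t=0$. As $J\dot\gamma$ is parallel, (\ref{H}) gives
\[
\ddot r=\frac{3b^2}{r}+O(r^3),\qquad\dot b=-\frac{3b\dot r}{r}+O(r^3).
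\]
The second equation says that $\frac d{dt}(r^3b)=O(r^6)$. Integrating from $0$ gives $b=O(tr^3)=O(t^4)$. The first equation now gives $\ddot r=O(r^3)$. So $\dot r$ has a limit $v_\alpha\ge0$ at $0$, and $\dot r=v_\alpha+O(tr^3)$. If $v_\alpha=0$, another integration gives $r=O(t^2r^3)$. This is impossible for small $t$, because $r>0$.\eop

\subsection{The tangent cone}
\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] The map $\Lambda$ induces a bijection $AC_p\to\R_{\ge0}^\sigma\times T_p\caT(\sigma)$ preserving scaling and inner products.
\item[(b)] If $\alpha\in\sigma$ and $\Lambda(\gamma)_\alpha=0$, then $\gamma\subset\{\ell_\alpha=0\}$.
\item[(c)] Geodesics $\gamma_0,\gamma_1$ at zero angle have comparison angle $\angle(p,\gamma_0(t),\gamma_1(t))=O(t)$.
\end{enumerate}
\end{theorem}

\prf {\em The map $\Lambda$ is isometric.} Let $\gamma_0,\gamma_1$ start at $p$. For fixed $T\in G$, the curve $T\gamma_1$ is a geodesic from $p$, and $d(\gamma_1(t),T\gamma_1(t))=O(t^3)$ by (\ref{twist}). Thus $D(\gamma_1,T\gamma_1)=0$. By (\ref{D}), for every $T$ and every $t>0$,
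\[
D(\gamma_0,\gamma_1)=D(\gamma_0,T\gamma_1)\le\frac{d(\gamma_0(t),T\gamma_1(t))}{t}.
\]
Taking the infimum over $T$ gives
\[
D(\gamma_0,\gamma_1)\le\frac{\overline d(\gamma_0(t),\gamma_1(t))}{t}\le\frac{d(\gamma_0(t),\gamma_1(t))}{t}.
\]
As $t\to0$ the right side tends to $D(\gamma_0,\gamma_1)$. By Lemmas \ref{dist} and \ref{geod} the middle term tends to $|\Lambda(\gamma_0)-\Lambda(\gamma_1)|$. Therefore
\begin{equation}\label{iso}
D(\gamma_0,\gamma_1)=|\Lambda(\gamma_0)-\Lambda(\gamma_1)|.
\end{equation}
So $\Lambda$ is well defined and injective on $AC_p$. It commutes with scaling and preserves distances and the vertex, hence also inner products. By Lemma \ref{dist} the inner product on the target is the stated one.

\smallskip
{\em The map $\Lambda$ is onto.} For $u\in\caV$ near $0$ let $q(u)$ be the point with $\caL=u$ and $\vartheta=0$. Let $\Phi(u)$ be the value of $\Lambda$ on the geodesic from $p$ to $q(u)$, parameterized by $[0,1]$. By (\ref{D}) and (\ref{iso}), $|\Phi(u)-\Phi(u')|\le d(q(u),q(u'))$, so $\Phi$ is continuous. By Lemmas \ref{geod} and \ref{dist},
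\[
\Phi(u)-u=O\bigl(\rho(q(u))^2\bigr)=O(|u|^2).
\]
Given $v\in\R_{\ge0}^\sigma\times\R^\tau$, let $W$ be the subspace defined by $u_\alpha=0$ for those $\alpha\in\sigma$ with $v_\alpha=0$. By (F4), $\Phi$ takes points of $W$ to $W$. For small $t>0$ the closed ball in $W$ with center $tv$ and radius $t^{3/2}$ lies in the domain of $\Phi$. It is mapped into itself by $u\mapsto tv+u-\Phi(u)$. Brouwer's theorem gives $u$ with $\Phi(u)=tv$, and rescaling gives a geodesic with image $v$. This proves (a).

\smallskip
{\em Geodesics tangent to a stratum.} If $\Lambda(\gamma)_\alpha=0$, then $\ell_\alpha$ vanishes on an initial segment of $\gamma$ by Lemma \ref{geod}. The interior of $\gamma$ lies in a single stratum, and (b) follows.

\smallskip
{\em Geodesics at zero angle.} By monotonicity of comparison angles we may assume that both geodesics have unit speed. They then have the same image $v$ under $\Lambda$, and $\delta(t)=d(\gamma_0(t),\gamma_1(t))$ is $o(t)$. The comparison angle is $2\arcsin(\delta/2t)$, so we must show that $\delta=O(t^2)$. By convexity $\delta$ either vanishes near $0$ or is positive for $t>0$. Assume the latter.

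By Lemma \ref{geod}, for small $t>0$ both geodesics lie in the stratum where the pinched curves are the $\alpha\in\sigma$ with $v_\alpha=0$. Replace $\caT$ by this stratum; by Lemma \ref{dist} the norm on the remaining coordinates is unchanged. We may thus assume that $v_\alpha>0$ for all $\alpha\in\sigma$.

Let $f$ be the inner product of $v$ with $\caL$. By Lemmas \ref{frame} and \ref{geod}, the pairings of $\dot\gamma_i$ and of $\grad f$ with each field of the frame agree to within $O(t)$. Hence
\[
\dot\gamma_i(t)=\grad f+O(t),\qquad i=0,1.
\]
Let $\kappa:[0,\delta]\to\caT$ be the unit speed geodesic from $\gamma_0(t)$ to $\gamma_1(t)$. The first variation formula gives
\begin{equation}\label{first}
\dot\delta=\langle\dot\gamma_1,\kappa'(\delta)\rangle-\langle\dot\gamma_0,\kappa'(0)\rangle=\int_0^\delta\hess f(\kappa',\kappa')\,ds+O(t).
\end{equation}
Along $\kappa$ we have $\rho\le t$, and $r_\alpha=v_\alpha t+o(t)$ because $\delta=o(t)$. By (\ref{H}) and Lemma \ref{frame},
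\begin{align*}
\hess f(\kappa',\kappa')&=\sum_{\alpha\in\sigma}\frac{3v_\alpha}{r_\alpha}\,dr_\alpha(J\kappa')^2+O(1)\\
&=\frac3t\bigl(1-|d\caL(\kappa')|^2+o(1)\bigr).
\end{align*}
The path $\caL\circ\kappa$ has second derivative $O(1/t)$ by (\ref{H}), and its endpoints differ by $O(t^2)$ by Lemma \ref{geod}. Its derivative $d\caL(\kappa')$ is therefore $O(t^2/\delta+\delta/t)$. This derivative is also bounded, so $|d\caL(\kappa')|^2=O(t^2/\delta)+o(1)$. Substituting in (\ref{first}),
\[
t\dot\delta=(3+o(1))\,\delta+O(t^2).
\]
On some interval $(0,t_0]$ we thus have $t\dot\delta\ge\frac52\delta-Ct^2$, that is, $\frac{d}{dt}(t^{-5/2}\delta)\ge-Ct^{-3/2}$. Integration from $t$ to $t_0$ gives
\[
\delta(t)\le(t/t_0)^{5/2}\,\delta(t_0)+2Ct^2,
\]
which proves (c).\eop

\end{document}
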